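\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\1{\mathbf{1}}
\newcommand\rk{\mathrm{rk}}
\newcommand\rkN{\rk_+}
\newcommand\Rel{\mathcal{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}

\title{Extension complexity of combinatorial hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Grande, Padrol, and Sanyal showed that the $(n,k)$-hypersimplex has
    extension complexity $2n$ for $n \ge 6$ and $2 \le k \le n-2$, and asked
    whether the same holds for every polytope of this combinatorial type. We
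    prove that it does for all $3 \le k \le n-3$. For $k=2$ and $k=n-2$ it
    fails by a factor that tends to two: the least extension complexity of a
    realization is $(1+o(1))\,n$. The first result also confirms their
    conjecture that extension complexity $2n$ is attained on a dense open
    subset of the realization space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Hypersimplices and their realizations}

The \Defn{extension complexity} $\rkN(P)$ of a polytope $P$, also called its
\Defn{nonnegative rank}, is the least number of facets of a polytope that has
$P$ as a linear image. It measures the size of the smallest linear program for
optimizing over $P$, and its exact value is known for only a few families. One
of them is the family of \Defn{hypersimplices}
\[
    \Delta_{n,k} \ = \ \{ x \in [0,1]^n : x_1 + \cdots + x_n = k \}.
\]
For $2 \le k \le n-2$, this polytope has dimension $n-1$ and $2n$ facets. The
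main theorem of Grande, Padrol, and Sanyal~\cite[Thm.~1.1]{GPS} says that no
inequality can be saved once $n \ge 6$, that is, $\rkN(\Delta_{n,k}) = 2n$.

A \Defn{combinatorial $(n,k)$-hypersimplex} is a polytope with the same face
lattice as $\Delta_{n,k}$. Since extension complexity depends on more than the
face lattice, the following question was raised in~\cite[Question~1]{GPS}.

\begin{quest}\label{quest:GPS}
    Let $n \ge 6$ and $2 \le k \le n-2$. Do all combinatorial
    $(n,k)$-hypersimplices have extension complexity $2n$?
\end{quest}

In~\cite{GPS} the answer is shown to be positive for small $n$ and for
$\lfloor \frac n2 \rfloor \le k \le \lceil \frac n2 \rceil$, and the value
$2n$ is also established for all realizations that satisfy a genericity
hypothesis. For arbitrary realizations with $k < \lfloor \frac n2 \rfloor$,
the lower bound given there is $n+2k+1$. To our knowledge, these results have
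not been improved since. Our first theorem removes the genericity hypothesis
for all but the two extreme values of $k$.

\begin{thm}\label{thm:main}
    For $n \ge 6$ and $3 \le k \le n-3$, every combinatorial
    $(n,k)$-hypersimplex $P$ satisfies $\rkN(P) = 2n$.
\end{thm}

The rectangle covering number, which is the standard combinatorial lower bound
on $\rkN$, cannot detect this. It is only $n + O(k^2 \log n)$ for
$\Delta_{n,k}$; see~\cite[Prop.~3.4]{GPS} and~\cite[Lemma~3.3]{FKPT}. Our
proof rests instead on a rigidity property of $(n,3)$-hypersimplices. It is an
induction that starts at the case $(6,3)$, for which we quote the
computer-assisted result of~\cite{GPS}.

\subsection{The exceptional family}

As $\Delta_{n,n-2} \cong \Delta_{n,2}$, only the case $k=2$ remains. The
authors of~\cite{GPS} suspected that the answer to Question~\ref{quest:GPS} is
negative here for some $n$, but they knew of no example. We show that for all
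large $n$ almost half of the inequalities can be saved, and that this is
asymptotically best possible.

\begin{thm}\label{thm:n2}
    For $n \ge 6$, let $\xi(n)$ be the least extension complexity of a
    combinatorial $(n,2)$-hypersimplex. There is an absolute constant $C$ such
    that
    \[
        n + \log_2 n \ \le \ \xi(n) \ \le \ n + C \sqrt{n}\, (\log_2 n)^{7/2}.
    \]
    In particular, $\xi(n) = (1+o(1))\,n$.
\end{thm}

Thus, for all sufficiently large $n$, the answer to Question~\ref{quest:GPS}
is positive if and only if $3 \le k \le n-3$. We determine neither the order
of magnitude of $\xi(n)-n$ nor the first $n$ with $\xi(n) < 2n$.

\subsection{Realization spaces}

Let $\Rel_{n,k}$ be the space of combinatorial $(n,k)$-hypersimplices up to
projective transformations. The space $\Rel_{n,2}$ is an open
ball~\cite[Thm.~1.4]{GPS}; see also Rastanawi, Sinn, and
Ziegler~\cite[Sect.~4.2]{RSZ}. For $3 \le k \le n-3$, the space $\Rel_{n,k}$
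is related to the variety of matrices with vanishing principal $k$-minors,
which has components of different dimensions~\cite{Wheeler}. This was the
obstacle to proving the following statement, which
is~\cite[Conjecture~2]{GPS}.

\begin{cor}\label{cor:dense}
    Let $n \ge 5$ and $2 \le k \le n-2$. Then the locus in $\Rel_{n,k}$ where
    the extension complexity equals $2n$ is open and dense.
\end{cor}

Indeed, for $3 \le k \le n-3$ the locus is the whole space by
Theorem~\ref{thm:main}, and the cases $k=2$ and $k=n-2$ are contained
in~\cite[Sect.~1.4 and Cor.~1.5]{GPS}.

The other conjecture in~\cite{GPS} concerns the additivity of $\rkN$ under
Cartesian products. It holds if one factor is a pyramid~\cite{TWZ}, but it was
recently disproved in a manuscript released by Shitov and, independently, by
Liu; see~\cite{Liu}. These results are not used here.

\subsection{Structure of the paper}

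In Section~\ref{sec:slack} we reduce both theorems to the study of one half of
the slack matrix. In Section~\ref{sec:n3} we show that for $k=3$ this half has
almost full rank, and we deduce Theorem~\ref{thm:main}. Section~\ref{sec:n2}
contains the proof of Theorem~\ref{thm:n2}.

\section{Slack matrices and $G$-matrices}\label{sec:slack}

Let $P$ be a combinatorial $(n,k)$-hypersimplex with $2 \le k \le n-2$. We
replace $P$ by the cone over it, which is full-dimensional in $\R^n$. The
vertices then become vectors $p_I$, indexed by the $k$-subsets $I$ of $[n] =
\{1,\dots,n\}$, and the facets are given by linear forms
$f_1,\dots,f_n,g_1,\dots,g_n$ that are nonnegative on $P$ and satisfy
\begin{equation}\label{eqn:inc}
    f_i(p_I) > 0 \ \Longleftrightarrow \ i \in I,
    \qquad\qquad
    g_i(p_I) > 0 \ \Longleftrightarrow \ i \notin I.
\end{equation}
These vectors and forms are unique up to positive factors. The facets $F_i =
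P \cap \{f_i = 0\}$ and $G_i = P \cap \{g_i = 0\}$ are disjoint. They are
combinatorial hypersimplices with parameters $(n-1,k)$ and $(n-1,k-1)$,
respectively. Replacing every $I$ by its complement exchanges the $f_i$ with
the $g_i$ and exhibits $P$ as a combinatorial $(n,n-k)$-hypersimplex.

The \Defn{slack matrix} $S$ of $P$ consists of the two $n \times \binom nk$
blocks
\[
    S_F \ = \ \bigl( f_i(p_I) \bigr)_{i,I}
    \qquad \text{and} \qquad
    S_G \ = \ \bigl( g_i(p_I) \bigr)_{i,I}.
\]
For a nonnegative matrix $M$, let $\rkN(M)$ be the least number of nonnegative
vectors whose conic hull contains all rows of $M$. Using columns instead of
rows gives the same number. Yannakakis' theorem~\cite{Yan} states that the
extension complexity of a polytope of positive dimension equals the
nonnegative rank of its slack matrix. In particular,
\begin{equation}\label{eqn:upper}
    \rkN(P) \ = \ \rkN(S) \ \le \ n + \rkN(S_G) \ \le \ 2n.
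\end{equation}
We will use the following two results. The second one was obtained by
computing rectangle covering numbers, which depend only on the face lattice.

\begin{prop}[{\cite[Lemma~2.3 and Prop.~3.3]{GPS}}]\label{prop:GPS}
    \leavevmode
    \begin{enumerate}
        \item[(i)] If $F$ and $F'$ are disjoint facets of a polytope $Q$, then
            $\rkN(Q) \ge \min\{\rkN(F),\rkN(F')\} + 2$.
        \item[(ii)] Every combinatorial $(6,2)$- or $(6,3)$-hypersimplex has
            extension complexity $12$.
    \end{enumerate}
\end{prop}

The next lemma is the first step of the proof of~\cite[Prop.~2.6]{GPS},
rephrased for slack matrices.

\begin{lem}\label{lem:dichotomy}
    Either $\rkN(P) \ge \rkN(F_i) + 2$ for some $i$, or $\rkN(P) = n +
    \rkN(S_G)$.
\end{lem}
\begin{proof}
    Let $r = \rkN(P)$ and write every row of $S$ as a nonnegative combination
    of nonnegative vectors $u_1,\dots,u_r$. If the row of some $f_i$ uses two
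    of these vectors with positive coefficients, then both vanish on the
    vertices of $F_i$. The slack matrix of $F_i$ is a submatrix of $S$ on
    these columns, and hence $\rkN(F_i) \le r-2$.

    Otherwise, the row of each $f_i$ is a positive multiple of a single
    vector. These $n$ vectors are distinct because their supports are. None of
    them is used by the row of any $g_l$: as $k \ge 2$, there is a $k$-set $I$
    containing $i$ and $l$, and then $g_l(p_I) = 0 < f_i(p_I)$. Thus
    $\rkN(S_G) \le r-n$, and~\eqref{eqn:upper} gives equality.
\end{proof}

The genericity hypothesis of~\cite{GPS} asks that $S_F$ and $S_G$ both have
rank $n$. It is important for us that a slightly smaller rank is enough.

\begin{lem}\label{lem:corank}
    If $\rk(S_G) \ge n-1$, then $\rkN(S_G) = n$.
\end{lem}
\begin{proof}
    Suppose that the rows of $S_G$ lie in the conic hull of nonnegative
    vectors $u_1,\dots,u_{n-1}$. By the rank assumption, these vectors form a
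    basis of the row space of $S_G$. So each $u_a$ lists the values at the
    vertices of a nonzero linear form that is nonnegative on $P$. If $u_a$ is
    used by the row of $g_l$, then this form vanishes on the facet $G_l$ and
    is therefore a multiple of $g_l$. But the $n$ forms $g_1,\dots,g_n$ are
    pairwise non-proportional, a contradiction.
\end{proof}

We close this section with the coordinates introduced in~\cite[Sect.~4
and~5]{GPS}, including short proofs for the convenience of the reader.

\begin{lem}[{\cite[Lemma~4.2]{GPS}}]\label{lem:basis}
    If $k \le \lceil \frac n2 \rceil$, then $f_1,\dots,f_n$ are linearly
    independent.
\end{lem}
\begin{proof}
    A dependence can be written as $\sum_{i \in A} a_i f_i = \sum_{i \in B}
    b_i f_i$ with positive coefficients and disjoint sets $A,B$, where $|A|
    \le |B|$ and $B$ is non-empty. Since $|A| \le \lfloor \frac n2 \rfloor \le
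    n-k$, some $k$-set $I$ avoids $A$ and meets $B$. At $p_I$, the left-hand
    side vanishes and the right-hand side does not.
\end{proof}

In this situation we take $x_i = f_i$ as coordinates on $\R^n$ and write $g_i
= \sum_j \Gamma_{ij} x_j$. We call $\Gamma$ the \Defn{$G$-matrix} of $P$. As
the vertices span $\R^n$, we have $\rk(S_G) = \rk(\Gamma)$. Let us call a
square matrix $R$ \Defn{reciprocal} if
\[
    R_{ii} = -1, \qquad R_{ij} > 0, \qquad R_{ij}R_{ji} = 1
    \qquad \text{for all } i \neq j.
\]

\begin{lem}[{\cite[Sect.~5]{GPS}}]\label{lem:reciprocal}
    Let $P$ be a combinatorial $(n,2)$-hypersimplex with $n \ge 4$, and let
    $R$ be the reciprocal matrix with $R_{ij} = f_i(p_{ij})/f_j(p_{ij})$ for
    $i \neq j$. Then $g_i$ is a positive multiple of $\sum_j R_{ij} f_j$.
    Conversely, for every reciprocal $n \times n$ matrix $R$, the vectors
    \[
        p_{ij} \ = \ R_{ij}\, e_i + e_j \qquad (1 \le i < j \le n)
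    \]
    are the vertices of a combinatorial $(n,2)$-hypersimplex, and $S_G$ has
    the columns $R\,p_{ij}$.
\end{lem}
\begin{proof}
    The equation $g_i(p_{ij}) = 0$ says that $\Gamma_{ij} = -\Gamma_{ii}
    R_{ij}$. Hence $g_i = -\Gamma_{ii} \sum_j R_{ij}f_j$, and evaluating at a
    vertex outside $G_i$ shows that $-\Gamma_{ii} > 0$. For the converse,
    \cite[Thm.~5.1]{GPS} states that if one point is chosen in the relative
    interior of each edge of an $(n-1)$-simplex, then their convex hull is a
    combinatorial $(n,2)$-hypersimplex. The forms $f_i = x_i$ and $g_i =
    \sum_j R_{ij}x_j$ satisfy~\eqref{eqn:inc}, so they define its facets.
\end{proof}

\section{Parallel faces and the hypersimplices with $3 \le k \le n-3$}
\label{sec:n3}

Until the proof of Theorem~\ref{thm:main} at the end of this section, $P$ is a
combinatorial $(n,3)$-hypersimplex with $n \ge 6$ and $G$-matrix $\Gamma$. We
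will show that $\Gamma$ has corank at most one. The vertices of $P$ force all
principal $3$-minors of $\Gamma$ to vanish, but so does having rank two, so
the argument has to use signs as well.

Each facet $G_l$ is a combinatorial $(n-1,2)$-hypersimplex. Its reciprocal
matrix $R^l$ is indexed by $[n] \setminus \{l\}$ and has the off-diagonal
entries
\[
    R^l_{ij} \ = \ \frac{f_i(p_{ijl})}{f_j(p_{ijl})}.
\]
The key observation is that $R^l$ essentially does not depend on $l$.
Geometrically, the faces $G_l \cap F_{l'}$ and $G_{l'} \cap F_l$, which are
parallel in the standard realization, are projectively equivalent in every
realization.

\begin{lem}\label{lem:parallel}
    For $l \neq l'$ there are positive numbers $d_i$, $i \in [n] \setminus
    \{l,l'\}$, such that
    \[
        R^l_{ij} \ = \ d_i \, R^{l'}_{ij} \, d_j^{-1}
        \qquad \text{for all } i,j \in [n] \setminus \{l,l'\}.
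    \]
\end{lem}
\begin{proof}
    We first show that
    \begin{equation}\label{eqn:triangle}
        R^l_{ij} R^l_{jh} R^l_{hi} \ = \ R^{l'}_{ij} R^{l'}_{jh} R^{l'}_{hi}
    \end{equation}
    whenever $V = \{i,j,h,l,l'\}$ has five elements. The vertices $p_I$ with
    $I \subset V$ form a face of $P$ that is a combinatorial
    $(5,3)$-hypersimplex. We regard it as a combinatorial $(5,2)$-hypersimplex
    with vertices $q_{ab} = p_{V \setminus \{a,b\}}$, so that the forms $f_a$
    and $g_a$ change roles. By Lemma~\ref{lem:reciprocal}, there are a
    reciprocal matrix $Q$, indexed by $V$, and numbers $c_a > 0$ such that
    \[
        Q_{ab} \ = \ \frac{g_a(q_{ab})}{g_b(q_{ab})} \quad (a \neq b)
        \qquad \text{and} \qquad
        f_a \ = \ c_a \sum_{b \in V} Q_{ab}\, g_b
    \]
    on the linear span of this face. For $b \in \{i,j,h\}$, scale $q_{bl'}$ so
    that $g_b(q_{bl'}) = 1$. Then $g_{l'}(q_{bl'}) = Q_{l'b}$, and for
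    distinct $a,b \in \{i,j,h\}$ we obtain
    \[
        f_a(q_{bl'}) \ = \ c_a Z_{ab},
        \qquad \text{where} \quad
        Z_{ab} \ := \ Q_{ab} + Q_{al'}Q_{l'b}.
    \]
    The two summands of $Z_{ba}$ are the inverses of those of $Z_{ab}$. Since
    $(u+v)/(u^{-1}+v^{-1}) = uv$, it follows that
    \[
        Z_{ab}/Z_{ba} \ = \ Q_{ab}\,Q_{al'}\,Q_{l'b}.
    \]
    Now $p_{ijl} = q_{hl'}$, $p_{jhl} = q_{il'}$, and $p_{hil} = q_{jl'}$.
    Therefore
    \[
        R^l_{ij} R^l_{jh} R^l_{hi}
        \ = \
        \frac{c_i Z_{ih}}{c_j Z_{jh}} \cdot
        \frac{c_j Z_{ji}}{c_h Z_{hi}} \cdot
        \frac{c_h Z_{hj}}{c_i Z_{ij}}
        \ = \
        \frac{Z_{ih}}{Z_{hi}} \cdot \frac{Z_{hj}}{Z_{jh}} \cdot
        \frac{Z_{ji}}{Z_{ij}}
        \ = \ Q_{ih}Q_{hj}Q_{ji},
    \]
    because the entries of $Q$ involving $l'$ cancel in pairs. The same
    computation with $l$ and $l'$ exchanged gives the same value. This
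    proves~\eqref{eqn:triangle}.

    The positive numbers $\theta_{ij} = R^l_{ij}/R^{l'}_{ij}$ thus satisfy
    $\theta_{ii} = 1$, $\theta_{ij}\theta_{ji} = 1$, and
    $\theta_{ij}\theta_{jh}\theta_{hi} = 1$. Fixing an index $o \notin
    \{l,l'\}$ and setting $d_i = \theta_{io}$ gives $\theta_{ij} = d_i/d_j$.
\end{proof}

For $W \subseteq [n]$, let
\[
    N(W) \ := \ \{ y \in \R^n : \supp(y) \subseteq W \text{ and } g_i(y) = 0
    \text{ for all } i \in W \}.
\]
This is the kernel of the principal submatrix of $\Gamma$ indexed by $W$. We
write $R^l[U]$ for the principal submatrix of $R^l$ indexed by $U$.

\begin{lem}\label{lem:kernel}
    Let $U \subset [n]$ and $l \notin U$. Then $y \mapsto y|_U$ is an
    isomorphism from $N(U \cup \{l\})$ onto $\ker R^l[U]$. In particular,
    $N(W) = 0$ whenever $|W| \le 2$.
\end{lem}
\begin{proof}
    The hyperplane $H = \{g_l = 0\}$ is the linear span of $G_l$. By
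    Lemma~\ref{lem:basis} applied to $G_l$, the forms $x_j$ with $j \neq l$
    are coordinates on $H$. By Lemma~\ref{lem:reciprocal}, for $i \neq l$ the
    restriction of $g_i$ to $H$ is a positive multiple of $\sum_{j \neq l}
    R^l_{ij}x_j$. This gives the first claim. The second follows because
    $R^l_{ii} = -1$.
\end{proof}

\begin{prop}\label{prop:rank}
    The $G$-matrix of a combinatorial $(n,3)$-hypersimplex has rank at least
    $n-1$.
\end{prop}
\begin{proof}
    Suppose that $\dim N([n]) \ge 2$, and let $W$ be inclusion-minimal with
    $\dim N(W) \ge 2$. For $l \in W$, the subspace
    \[
        L_l \ := \ \{ y \in N(W) : y_l = 0 \}
    \]
    has codimension at most one in $N(W)$. It is contained in $N(W \setminus
    \{l\})$, which has dimension at most one. Hence $N(W)$ is a plane and $L_l
    = N(W \setminus \{l\})$ is a line in it. Lemma~\ref{lem:kernel} then
    forces $|W| \ge 4$. Let $y^l$ be a vector spanning $L_l$.

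    Take distinct $l,l' \in W$ and put $U = W \setminus \{l,l'\}$. By
    Lemma~\ref{lem:kernel}, the restriction $y^l|_U$ spans $\ker R^{l'}[U]$
    and $y^{l'}|_U$ spans $\ker R^l[U]$. By Lemma~\ref{lem:parallel}, there
    are $c \neq 0$ and $d_i > 0$, depending on $l$ and $l'$, such that
    \begin{equation}\label{eqn:signs}
        y^{l'}_i \ = \ c\, d_i\, y^l_i
        \qquad \text{for all } i \in W \setminus \{l,l'\}.
    \end{equation}

    We claim that the lines $L_l$ are pairwise distinct. Assume that $L_i =
    L_l$ with $i \neq l$. Since the intersection of all the lines is zero,
    there is some $l' \in W$ with $L_{l'} \neq L_l$. Then $i \notin \{l,l'\}$
    and $y^l_i = 0$, so~\eqref{eqn:signs} gives $y^{l'}_i = 0$. This means
    that $L_{l'} = L_i = L_l$, which is absurd.

    So there are four distinct lines $L_l, L_i, L_{l'}, L_j$ that appear in
    this cyclic order around the origin of the plane $N(W)$. Then $L_i$ is
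    spanned by $y^l + a\,y^{l'}$ and $L_j$ by $y^l + b\,y^{l'}$, where $ab <
    0$. The $i$-th coordinate vanishes on $L_i$, so~\eqref{eqn:signs} yields
    $(1 + a\,c\,d_i)\,y^l_i = 0$. As $L_l \neq L_i$, we have $y^l_i \neq 0$
    and thus $a\,c\,d_i = -1$. In the same way, $b\,c\,d_j = -1$. Hence $a$
    and $b$ have the same sign, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By~\eqref{eqn:upper}, it suffices to prove $\rkN(P) \ge 2n$. We use
    induction on $n$, the case $n=6$ being Proposition~\ref{prop:GPS}(ii). Let
    $n \ge 7$.

    If $4 \le k \le n-4$, then the induction hypothesis applies to both of the
    disjoint facets $F_1$ and $G_1$. Proposition~\ref{prop:GPS}(i) gives
    $\rkN(P) \ge 2(n-1)+2$.

    Otherwise we may assume that $k=3$, by passing to complements. By
    induction, $\rkN(F_i) = 2n-2$ for all $i$. By Proposition~\ref{prop:rank}
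    and Lemma~\ref{lem:corank}, $\rkN(S_G) = n$. So both alternatives of
    Lemma~\ref{lem:dichotomy} yield $\rkN(P) \ge 2n$.
\end{proof}

\section{The $(n,2)$-hypersimplices with small extensions}\label{sec:n2}

We begin with the easy half of Theorem~\ref{thm:n2}.

\begin{prop}\label{prop:lower}
    Every combinatorial $(n,2)$-hypersimplex $P$ with $n \ge 6$ satisfies
    $\rkN(P) \ge n + \log_2 n$.
\end{prop}
\begin{proof}
    For $n=6$ this follows from Proposition~\ref{prop:GPS}(ii). For $n \ge 7$
    we apply Lemma~\ref{lem:dichotomy}. In the first alternative, induction
    gives $\rkN(P) \ge n + 1 + \log_2(n-1) \ge n + \log_2 n$. In the second,
    note that the $n$ rows of $S_G$ have distinct supports, whereas the conic
    hull of $r$ nonnegative vectors realizes at most $2^r$ supports. Hence
    $\rkN(S_G) \ge \log_2 n$.
\end{proof}

For the upper bound, Lemma~\ref{lem:corank} tells us to look for singular
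reciprocal matrices. We will use block matrices in which all diagonal blocks
equal one matrix $\sigma$ and all other blocks equal one matrix $\rho$. With
$m \times m$ blocks of size $N$, the rank is at most $N + m \cdot
\rk(\rho-\sigma)$. The point is that the difference $K = \rho - \sigma$ can be
prescribed, subject only to a constant diagonal and the sign condition
$K(x,y)K(y,x) < 0$ for $x \neq y$. This condition is compatible with very low
rank; the idea was suggested by the low-rank fooling-set matrices
of~\cite{FHLT}, which satisfy $K(x,y)K(y,x) = 0$. To control the nonnegative
rank as well, we have to choose $K$ with some care.

\subsection{The blocks}

Fix an integer $\ell \ge 10$ and put
\[
    X \ := \ \{0,1\}^\ell
    \qquad \text{and} \qquad
    \delta \ := \ \frac{1}{2\ell}.
\]
For a matrix $M \in \R^{X \times X}$ and $x \in X$, we write $M_x$ for the
column $y \mapsto M(y,x)$. The all-ones vector is $\1$, and $[\,\cdot\,]$
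equals $1$ or $0$ according to whether the enclosed statement is true or
false.

The next lemma uses two standard devices from communication
complexity~\cite{KN}: testing equality by evaluating polynomials, and
comparing two words at their first difference. See~\cite{FFGT} for the general
connection between such protocols and nonnegative factorizations.

\begin{lem}\label{lem:K}
    There are a cone $\cC \subseteq \R^X_{\ge0}$ with at most $800\,\ell^5$
    generators and nonnegative matrices $E,A,B \in \R^{X \times X}$ such that
    the following holds for $K := 2E + A - B$ and all $x \in X$.
    \begin{enumerate}
        \item[(i)] The vectors $E_x$, $\1-E_x$, $A_x$, $B_x$, and $\frac12\1 -
            B_x$ lie in $\cC$.
        \item[(ii)] $E(x,x) = 1$ and $A(x,x) = B(x,x) = 0$.
        \item[(iii)] For $y \neq x$, both $2E(y,x) + A(y,x)$ and $B(y,x)$ are
            at most $\frac12$.
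        \item[(iv)] For $y \neq x$, the entries $K(y,x)$ and $K(x,y)$ have
            opposite signs, and their absolute values lie in
            $[\frac12\delta,\frac32\delta]$.
    \end{enumerate}
\end{lem}
\begin{proof}
    By Bertrand's postulate, there is a prime $q$ with $10\ell^2 \le q \le
    20\ell^2$. For $0 \le j \le \ell$ and $\alpha \in \F_q$, let
    $\varphi_{j,\alpha}(x) = \sum_{i=1}^j x_i \alpha^{i-1} \in \F_q$ and
    \[
        E^{j}(y,x) \ := \ \frac1q \sum_{\alpha \in \F_q}
        [\varphi_{j,\alpha}(y) = \varphi_{j,\alpha}(x)].
    \]
    If $x$ and $y$ agree in their first $j$ digits, then $E^j(y,x) = 1$.
    Otherwise we are counting the roots of a nonzero polynomial of degree less
    than $\ell$, so $E^j(y,x) \le \frac{1}{10\ell} = \frac{\delta}{5}$. Define
    \[
        E \ := \ E^\ell, \qquad
        A(y,x) \ := \ \delta \sum_{j=1}^\ell y_j(1-x_j)\, E^{j-1}(y,x),
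        \qquad B(y,x) \ := \ A(x,y).
    \]
    Then (ii) is immediate.

    For $j \in [\ell]$ and $\alpha \in \F_q$, the level sets of $y \mapsto
    (\varphi_{j-1,\alpha}(y), y_j)$ form a partition $\Pi_{j,\alpha}$ of $X$
    into at most $2q$ parts. Let $\cC$ be generated by the indicator vectors
    of the parts of all these partitions. There are at most $2\ell q^2 \le
    800\,\ell^5$ of them. The cone $\cC$ contains every nonnegative function
    that is constant on the parts of one $\Pi_{j,\alpha}$. Since
    $\varphi_{\ell,\alpha}$ is constant on the parts of $\Pi_{\ell,\alpha}$,
    both $E_x$ and $\1-E_x$ are averages of such functions. The columns $A_x$
    and $B_x$ are sums of such functions by definition, and so is
    \[
        \tfrac12 - B(y,x) \ = \ \frac{\delta}{q} \sum_{j=1}^{\ell}
        \sum_{\alpha \in \F_q} \Bigl( 1 - x_j(1-y_j)\,
        [\varphi_{j-1,\alpha}(y) = \varphi_{j-1,\alpha}(x)] \Bigr)
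    \]
    as a function of $y$. This proves (i).

    Finally, let $j$ be the first position in which $y$ and $x$ differ. By
    symmetry, we may assume that $y_j = 1$ and $x_j = 0$, provided that we
    estimate the entries at both $(y,x)$ and $(x,y)$. In the sums defining
    $A(y,x)$ and $B(y,x)$, the terms before position $j$ vanish. Position $j$
    contributes $\delta$ to $A(y,x)$ and nothing to $B(y,x)$. The later terms
    contribute at most $\delta \cdot \ell \cdot \frac{1}{10\ell}$ to each.
    Hence
    \begin{gather*}
        \delta \ \le \ A(y,x) = B(x,y) \ \le \ 1.1\,\delta, \qquad
        0 \ \le \ B(y,x) = A(x,y) \ \le \ 0.1\,\delta, \\
        0 \ \le \ 2E(y,x) = 2E(x,y) \ \le \ 0.4\,\delta.
    \end{gather*}
    This gives (iii), and it gives $0.9\,\delta \le K(y,x) \le 1.5\,\delta$
    and $-1.1\,\delta \le K(x,y) \le -0.5\,\delta$, which is (iv).
\end{proof}

\begin{lem}\label{lem:blocks}
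    There are matrices $\rho,\sigma \in \R^{X \times X}$ with $\rho - \sigma =
    K$, $\rho(x,x) = 1$, and $\sigma(x,x) = -1$, such that for all $y \neq x$
    \[
        \rho(y,x)\rho(x,y) \ = \ \sigma(y,x)\sigma(x,y) \ = \ 1
        \qquad \text{and} \qquad
        \rho(y,x),\ \sigma(y,x) \ \ge \ \tfrac12.
    \]
\end{lem}
\begin{proof}
    The diagonal entries are consistent with $K(x,x) = 2$. For $y \neq x$,
    consider the system
    \begin{equation}\label{eqn:system}
        u - v \ = \ K(y,x), \qquad uv \ = \ -\frac{K(y,x)}{K(x,y)}.
    \end{equation}
    By Lemma~\ref{lem:K}(iv), the second right-hand side is at least
    $\frac13$. So there is a unique solution with $u,v > 0$, and we set
    $\rho(y,x) = u$ and $\sigma(y,x) = v$. We have
    \[
        \frac1u - \frac1v \ = \ -\frac{u-v}{uv} \ = \ K(x,y)
        \qquad \text{and} \qquad
        \frac1u \cdot \frac1v \ = \ -\frac{K(x,y)}{K(y,x)}.
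    \]
    Thus $(1/u,1/v)$ is the positive solution of~\eqref{eqn:system} with $x$
    and $y$ exchanged, which proves the two product formulas. Moreover,
    \[
        \min\{u,v\} \ \ge \ \sqrt{uv} - |u-v| \ \ge \ \frac{1}{\sqrt3} -
        \frac{3}{40} \ > \ \frac12. \qedhere
    \]
\end{proof}

\subsection{The factorization}

Let $T$ be a set of size $m \ge 2$. Define a matrix $R$, indexed by $X \times
T$, by
\begin{equation}\label{eqn:R}
    R\bigl((y,t),(x,s)\bigr) \ := \ \rho(y,x) - [t=s]\,K(y,x) \ = \
    \begin{cases}
        \sigma(y,x) & \text{if } t = s, \\
        \rho(y,x) & \text{if } t \neq s.
    \end{cases}
\end{equation}
By Lemma~\ref{lem:blocks}, $R$ is reciprocal. So by
Lemma~\ref{lem:reciprocal} it defines a combinatorial $(2^\ell
m,2)$-hypersimplex.

\begin{prop}\label{prop:factorization}
    For the hypersimplex defined by~\eqref{eqn:R},
    \[
        \rkN(S_G) \ \le \ 2^{\ell+1} \lceil \log_2 m \rceil + 1600\,\ell^6 m.
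    \]
\end{prop}
\begin{proof}
    Regard $T$ as a set of binary words of length $\lceil \log_2 m \rceil$. A
    \Defn{half} of $X$ or of $T$ is the subset obtained by prescribing the
    value of one digit. Any two distinct elements lie in complementary halves.
    We write $\1_Y$ for the indicator vector of a set $Y$, and $v|_Y$ for the
    vector that agrees with $v$ on $Y$ and is zero elsewhere.

    Let $\cD \subseteq \R_{\ge0}^{X \times T}$ be the cone generated by
    \begin{itemize}
        \item the vectors $e_y \otimes \1_{T'}$, where $y \in X$ and $T'$ is a
            half of $T$, and
        \item the vectors $v|_{X'} \otimes e_t$, where $v$ is a generator of
            $\cC$, $X'$ is a half of $X$, and $t \in T$.
    \end{itemize}
    The number of these generators is at most the claimed bound. The cone
    $\cD$ contains
    \begin{enumerate}
        \item[(a)] $v \otimes \1_{T'}$ for every $v \in \R^X_{\ge0}$, if $T'$
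            is a half of $T$ or $T' = T$, and
        \item[(b)] $v|_{X'} \otimes u$ for all $v \in \cC$ and $u \in
            \R^T_{\ge0}$, if $X'$ is a half of $X$ or $X' = X$.
    \end{enumerate}
    We show that every column of $S_G$ lies in $\cD$.

    A vertex has the form $\lambda\, e_{(x,s)} + \mu\, e_{(x',s')}$, where
    $(x,s) \neq (x',s')$ and $\lambda,\mu > 0$ satisfy $\lambda/\mu =
    R((x,s),(x',s'))$. By reciprocity, this description is symmetric in
    $(x,s,\lambda)$ and $(x',s',\mu)$. The corresponding column of $S_G$ is
    \[
        c \ = \ z \otimes \1_T \ - \ \lambda K_x \otimes e_s \ - \ \mu K_{x'}
        \otimes e_{s'},
        \qquad \text{where} \quad
        z \ := \ \lambda \rho_x + \mu \rho_{x'}.
    \]

    \emph{Case 1: $s \neq s'$.} Here $\lambda = \mu\,\rho(x,x')$, also if $x =
    x'$. Choose complementary halves $T_0 \ni s$ and $T_1 \ni s'$. By
    symmetry, it suffices to show that $c|_{X \times T_0} \in \cD$. Put $b =
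    \lambda(2E_x + A_x) \in \cC$. Since $\lambda K_x = b - \lambda B_x$, we
    have
    \[
        c|_{X \times T_0} \ = \ (z-b) \otimes \1_{T_0} \ + \ b \otimes
        (\1_{T_0} - e_s) \ + \ \lambda B_x \otimes e_s.
    \]
    The last two terms are of type (b). The first is of type (a), because $z -
    b \ge 0$. Indeed, $z(x) = \lambda + \mu\,\rho(x,x') = 2\lambda = b(x)$,
    and for $y \neq x$ Lemmas~\ref{lem:K}(iii) and~\ref{lem:blocks} give $b(y)
    \le \frac{\lambda}{2} \le \lambda\,\rho(y,x) \le z(y)$.

    \emph{Case 2: $s = s'$.} Here $x \neq x'$ and $\lambda =
    \mu\,\sigma(x,x') \ge \frac{\mu}{2}$. Choose complementary halves $X_0 \ni
    x$ and $X_1 \ni x'$. By symmetry, it suffices to show that $c|_{X_0 \times
    T} \in \cD$. Put
    \[
        w \ := \ \lambda\sigma_x + \mu\sigma_{x'}, \qquad
        a \ := \ \lambda B_x + \frac{\mu}{2}(\1 - E_x), \qquad
        b \ := \ \lambda K_x + \mu K_{x'} + a.
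    \]
    The vector $c(\cdot,t)$ equals $w$ for $t = s$, and it equals $z = w - a +
    b$ for $t \neq s$. Hence
    \begin{equation}\label{eqn:case2}
        c|_{X_0 \times T} \ = \ (w-a)|_{X_0} \otimes \1_T \ + \ b|_{X_0}
        \otimes (\1_T - e_s) \ + \ a|_{X_0} \otimes e_s.
    \end{equation}
    By Lemma~\ref{lem:K}(i), the cone $\cC$ contains $a$, and it also contains
    \[
        b \ = \ \Bigl(2\lambda - \frac{\mu}{2}\Bigr) E_x + \lambda A_x + \mu
        (2E_{x'} + A_{x'}) + \mu \Bigl(\frac12\1 - B_{x'}\Bigr),
    \]
    as $2\lambda \ge \frac{\mu}{2}$. So the last two terms
    of~\eqref{eqn:case2} are of type (b). It remains to check that $w \ge a$
    on $X_0$. At $x$ we have $w(x) = -\lambda + \mu\,\sigma(x,x') = 0$, and
    $a(x) = 0$ by Lemma~\ref{lem:K}(ii). Every other $y \in X_0$ differs from
    both $x$ and $x'$, so $w(y) \ge \frac{\lambda+\mu}{2} \ge a(y)$ by
    Lemmas~\ref{lem:blocks} and~\ref{lem:K}(iii). Thus the first term is of
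    type (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n2}]
    The lower bound is Proposition~\ref{prop:lower}. For the upper bound we
    may assume that $n$ is large, since $\xi(n) \le 2n$. Let $\ell$ be the
    least integer with $2^\ell \ge \sqrt{n}\,(\log_2 n)^{5/2}$, and let $m =
    \lceil n/2^\ell \rceil$. Then $10 \le \ell \le \log_2 n$ and $2 \le m \le
    2\sqrt{n}\,(\log_2 n)^{-5/2}$.

    Any principal $n \times n$ submatrix of~\eqref{eqn:R} is reciprocal and
    defines a combinatorial $(n,2)$-hypersimplex $P$. Its matrix $S_G$ is a
    submatrix of the one in Proposition~\ref{prop:factorization}.
    By~\eqref{eqn:upper},
    \[
        \rkN(P) \ \le \ n + 2^{\ell+1}\lceil \log_2 m \rceil + 1600\,\ell^6 m
        \ = \ n + O\bigl(\sqrt{n}\,(\log_2 n)^{7/2}\bigr). \qedhere
    \]
\end{proof}

The term $\sqrt n$ comes from balancing the size of the blocks
in~\eqref{eqn:R} against their number, and we do not know whether it is
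necessary.

\begin{quest}
    Is there a constant $\varepsilon > 0$ such that $\xi(n) \ge n +
    n^\varepsilon$ for all large $n$?
\end{quest}

By the induction in Proposition~\ref{prop:lower}, a positive answer would
follow from a polynomial lower bound on the rank of reciprocal $n \times n$
matrices.

\end{document}
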